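\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title[Minimal foliations of mixed conformal type]
{MINIMAL FOLIATIONS OF MIXED CONFORMAL TYPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension at least five, we construct a smooth foliation of a
closed manifold by dense surfaces, some of them conformally equivalent
to the plane and the others to the disc. From dimension six on, there
are real analytic examples, and smooth examples in which both types
occupy a set of positive volume.
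\end{abstract}

\maketitle

Can a foliation of a closed manifold by surfaces have all its leaves
dense, and yet possess both parabolic and hyperbolic leaves? Our main
purpose is to show that it can.

\begin{theorem}\label{main}
For every $m\ge 5$ there is a closed $m$-dimensional manifold with a
$C^\infty$ foliation by surfaces such that:
\begin{enumerate}
\item[(1)] every leaf is dense, and diffeomorphic to $\R^2$;
\item[(2)] the leaves conformally equivalent to $\C$ fill a residual
set;
\item[(3)] some leaves are conformally equivalent to the disc.
\end{enumerate}
\end{theorem}

The question belongs to the uniformisation theory of laminations. A
leaf is called parabolic or hyperbolic according as its universal
covering is conformally the plane or the disc. We say that a lamination
is {\it mixed} if it has leaves of both kinds, and {\it minimal} if all
its leaves are dense. For compact laminations, the following is known:
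\begin{enumerate}
\item[-] if all the leaves are hyperbolic, their Poincar\'e metrics
vary continuously (Candel \cite{Can});
\item[-] mixed foliations are easy to produce when minimality is not
required;
\item[-] there is a minimal mixed lamination, built by Ghys \cite{Ghy}
out of a tree discovered by Kenyon, and studied further in \cite{ALM}.
\end{enumerate}
The Ghys--Kenyon lamination is an abstract compact space whose
transversals are Cantor sets. To our knowledge it has remained open
whether the same phenomenon occurs for a smooth foliation which is
minimal on a whole closed manifold. By contrast, it is known that the
{\it topological} type of the leaves of such a foliation can vary a
great deal, already in dimension three \cite{G-M}.

With one more dimension at our disposal, we can improve the regularity,
or else prescribe the size of the two families of leaves. Let $N$ be
the unit tangent bundle of a closed orientable hyperbolic surface, and
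set $\T=\R/\Z$. We give $\T^{m-3}\times N$ its homogeneous probability
measure.

\begin{theorem}\label{volume}
Let $m\ge 6$. The manifold $\T^{m-3}\times N$ carries:
\begin{enumerate}
\item[(a)] a real analytic foliation, with the three properties of
Theorem \ref{main}, whose hyperbolic leaves fill a set of full measure;
\item[(b)] for each $v\in[0,1)$, a $C^\infty$ foliation, with the same
three properties, whose parabolic leaves fill a set of measure $v$.
\end{enumerate}
\end{theorem}

In case (a), the typical leaf is thus parabolic in the sense of Baire
and hyperbolic in the sense of Lebesgue. In particular the leafwise
Poincar\'e metric, extended by zero on the parabolic leaves, is
discontinuous at almost every point. Case (b) should be compared with
holomorphic foliations by curves on compact connected K\"ahler
manifolds, where a single hyperbolic leaf forces the parabolic ones to
lie in a set of measure zero \cite{Br1}.

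Our leaves will be swept out by a line, which is dense in a fiber of a
bundle and which moves above an orbit of a minimal flow on the base.
The line gets stretched or shrunk as it moves, and the type of the leaf
is determined by the Birkhoff integrals of the stretching rate. The
problem is then to find minimal flows on which this rate has averages
of both signs. For Theorem \ref{volume} we use skew products of the
kind introduced by Furstenberg \cite{Fur}. For Theorem \ref{main} the
rate has to come from a cohomology class, and we need flows of the kind
discovered by Avila in connection with the Franks--Misiurewicz
conjecture (see \cite{KPS}). Both constructions are given in full
below.

Classical arguments, recalled in the first section, exclude dimension
three. Hence:

\begin{corollary}\label{dimension}
Let $m\ge 3$ and $m\not=4$. A minimal mixed $C^\infty$ foliation exists
on some closed $m$-dimensional manifold if and only if $m\ge 5$.
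\end{corollary}

We do not know what happens for $m=4$; see Remark \ref{four}.

\section{Preliminaries on the conformal type}

Let $\F$ be a smooth foliation by surfaces on a closed connected
manifold $M$. A Riemannian metric on $T\F$ gives a conformal structure
to the universal covering of each leaf. Any two such metrics are
uniformly comparable, and the plane is not quasi-conformally equivalent
to the disc. So the type of a leaf depends only on $\F$, and we are
free to compute it with a convenient metric.

The next proposition is not needed for the constructions, and we claim
no originality for it. Its last step is the quasi-conformality argument
which Brunella applies to foliations defined by a closed 1-form
\cite[proof of Prop. 2.1]{Br2}.

\begin{proposition}\label{three}
If $\dim M=3$ and $\F$ is minimal, then $\F$ is not mixed.
\end{proposition}

\begin{proof}
Suppose that some leaf is parabolic. Let $M'$ be a finite connected
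covering of $M$ on which the foliation is oriented and transversely
oriented. By \cite{Can}, an oriented compact surface lamination without
a nonzero invariant transverse measure has only hyperbolic leaves.
Hence $M'$ carries such a measure. Push it forward to $M$. By
minimality, the resulting measure has full support. It has no atoms,
because a dense leaf meets a relatively compact open transversal
infinitely many times. Its pull-back $\nu$ to $M'$ has the same two
properties.

Choose a smooth vector field on $M'$ transverse to the foliation, and
parametrize its orbits by $\nu$-length. This gives a continuous flow
$\Theta_r$. Cover $M'$ by finitely many relatively compact charts
$(x,w)$ in which the plaques are $\{w={\rm const}\}$ and the transverse
orbits are $\{x={\rm const}\}$. Since $\nu$ is holonomy invariant, for
small $|r|$ the map $\Theta_r$ reads, near any point and in one of
these charts,
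$$(x,w)\longmapsto (x,\theta_r(w)).$$
It therefore maps every leaf onto a leaf by a bi-Lipschitz
diffeomorphism, which preserves the type. Thus the union of the leaves
of any given type is open in $M'$. By connectedness, all the leaves are
parabolic.
\end{proof}

We shall also need Furstenberg's minimality criterion \cite{Fur}. A
vector field on a closed manifold is called minimal if all its orbits
are dense.

\begin{lemma}\label{skew}
Let $Z$ be a minimal vector field on a closed manifold $B$, with flow
$\psi_t$, and let $g:B\to\R$ be smooth. If $Z+g\,\partial_w$ is not
minimal on $B\times\T$, then there are an integer $k\ge1$ and a
continuous map $F:B\to\T$ such that
$$F(\psi_tb)-F(b)=k\int_0^tg(\psi_sb)\,ds \quad {\rm mod}\ 1$$
for all $b$ and $t$. In particular, $Z+\beta\,\partial_w$ is minimal
for all but countably many constants $\beta$.
\end{lemma}

\begin{proof}
Let $K\not=B\times\T$ be a minimal set. It projects onto $B$. Its
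translates along $\T$ are minimal sets too, so each of them is either
equal to $K$ or disjoint from $K$. Hence every fiber of $K\to B$ is a
coset of the stabilizer of $K$ in $\T$. This stabilizer is closed and
proper, so it has some finite order $k$. The compact set
$\{(b,kw):(b,w)\in K\}$ is then the graph of the required map $F$.

When $g=\beta$ is constant, $e^{2\pi iF}$ is an eigenfunction of the
flow, of modulus one and frequency $k\beta$. Eigenfunctions of
different frequencies are orthogonal in $L^2(\mu)$, for any invariant
probability $\mu$. As $L^2(\mu)$ is separable, only countably many
$\beta$ can occur.
\end{proof}

\section{The shape of the leaves}

In this section $B$ is a closed manifold of dimension at least two, $Z$
is a minimal vector field on $B$ with flow $\psi_t$, and $h$ is a
smooth real function on $B$. We assume given a fiber bundle
$\pi:M\to B$, whose fibers are closed manifolds of dimension at least
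two, and two vector fields $X$, $Y$ on $M$ such that:
\begin{enumerate}
\item[(i)] $X$ projects to $Z$;
\item[(ii)] $Y$ is tangent to the fibers, and minimal on each of them;
\item[(iii)] $[X,Y]=-(h\circ\pi)\,Y$.
\end{enumerate}
Because of the dimensions, neither $Z$ nor $Y$ has a zero or a periodic
orbit. So $X$ and $Y$ are everywhere independent, and by (iii) they
span a foliation $\F$. For $b\in B$ we put
$$S_b(t)=\int_0^th(\psi_sb)\,ds ,$$
and we consider the sets
$$P^+=\Big\{b:\int_0^{+\infty}e^{-S_b(t)}dt=\infty\Big\},\qquad
P^-=\Big\{b:\int_{-\infty}^0e^{-S_b(t)}dt=\infty\Big\},$$
and $P=P^+\cap P^-$.

\begin{proposition}\label{leaves}
Every leaf of $\F$ is dense and diffeomorphic to $\R^2$. The leaf
through $p\in M$ is parabolic if $\pi(p)\in P$, and hyperbolic
otherwise.
\end{proposition}

\begin{proof}
Denote by $X^t$ and $Y^y$ the flows of $X$ and $Y$, and set $b=\pi(p)$.
Integrating (iii) along the orbits of $X$, we find that the
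differential of $X^t$, at any point of $\pi^{-1}(b)$, sends $Y$ to
$e^{S_b(t)}Y$. This factor is constant on the fiber, so that
$$X^t\circ Y^y=Y^{y\exp S_b(t)}\circ X^t\qquad{\rm on}\ \pi^{-1}(b).$$
Consider the map
$$\Phi:\R^2\longrightarrow M,\qquad \Phi(t,y)=X^t(Y^y(p)).$$
It satisfies $\partial_t\Phi=X$ and $\partial_y\Phi=e^{S_b(t)}Y$, so it
is a local diffeomorphism into the leaf ${\mathcal L}$ through $p$. By
the previous formula its image is invariant under both flows, and hence
equal to ${\mathcal L}$. The point $\pi(\Phi(t,y))=\psi_tb$ determines
$t$, and then $Y^y(p)$ determines $y$. Thus $\Phi$ is a diffeomorphism
onto ${\mathcal L}$.

By (ii), the closure of ${\mathcal L}$ contains all the fibers above
the orbit of $b$. That orbit is dense in $B$, so ${\mathcal L}$ is
dense in $M$.

Finally, take the metric on $T\F$ for which $X$ and $Y$ are
orthonormal. Its pull-back by $\Phi$ is
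$$dt^2+e^{2S_b(t)}dy^2=e^{2S_b(t)}(dx^2+dy^2),\qquad
x=\int_0^te^{-S_b(s)}ds .$$
Hence $x+iy$ maps ${\mathcal L}$ conformally onto $I+i\R$, where $I$ is
the range of $x$. If $b\in P$, this domain is $\C$. Otherwise it is a
half-plane or a strip.
\end{proof}

The set $P^+$ is a $G_\delta$, being the intersection over $n$ of the
open sets
$$\bigcup_{T>0}\Big\{b:\int_0^Te^{-S_b(t)}dt>n\Big\}.$$
It is invariant under the flow, because of the identity
\begin{equation}\label{cocycle}
S_{\psi_sb}(t)=S_b(t+s)-S_b(s).
\end{equation}
The same remarks apply to $P^-$. We now relate these sets to the
invariant measures of $Z$.

\begin{lemma}\label{ergodic}
Let $\mu$ be an ergodic invariant probability of $Z$.
\begin{enumerate}
\item[(1)] If $\int h\,d\mu>0$, then $\mu(P^+)=0$ and $\mu(P^-)=1$.
\item[(2)] If $\int h\,d\mu<0$, then $\mu(P^+)=1$ and $\mu(P^-)=0$.
\item[(3)] If $\int h\,d\mu=0$, then $\mu(P)=1$.
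\end{enumerate}
\end{lemma}

\begin{proof}
By Birkhoff's theorem, for almost every $b$ the ratio $S_b(t)/t$ tends
to $\int h\,d\mu$ as $t\to\pm\infty$. This gives (1) and (2).

Statement (3) is a consequence of Atkinson's recurrence theorem
\cite{Atk}, but a direct proof is short. Suppose that $\mu(P^+)<1$. By
ergodicity, the positive function
$$u(b)=\int_0^{+\infty}e^{-S_b(t)}dt$$
is finite almost everywhere. By \eqref{cocycle},
$$e^{-S_b(1)}u(\psi_1b)=\int_1^{+\infty}e^{-S_b(t)}dt
=e^{-\eta(b)}u(b)$$
for some measurable function $\eta>0$. Iterating, we get
$$\log u(\psi_nb)=\log u(b)+S_b(n)-\sum_{j=0}^{n-1}\eta(\psi_jb).$$
Almost everywhere $S_b(n)/n\to0$, whereas the Birkhoff averages of
$\min(\eta,1)$ under $\psi_1$ have a strictly positive limit. Therefore
$u(\psi_nb)\to0$ almost everywhere, which contradicts Poincar\'e's
recurrence theorem. So $\mu(P^+)=1$. Replacing $(Z,h)$ by $(-Z,-h)$, we
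also get $\mu(P^-)=1$.
\end{proof}

\begin{proposition}\label{criterion}
Suppose that $Z$ has invariant probabilities $\mu_+$ and $\mu_-$ with
$$\int h\,d\mu_-<0<\int h\,d\mu_+ .$$
Then $\F$ has the three properties of Theorem \ref{main}.
\end{proposition}

\begin{proof}
By ergodic decomposition, we may take $\mu_+$ and $\mu_-$ ergodic.
Lemma \ref{ergodic} shows that $P^+$ and $P^-$ are nonempty, and that
$P\not=B$. A nonempty invariant subset of $B$ is dense, so $P^+$ and
$P^-$ are dense $G_\delta$ sets. By Baire's theorem the same is true of
$P$, and hence of $\pi^{-1}(P)\subset M$. We conclude by Proposition
\ref{leaves}.
\end{proof}

\section{The smooth case}

The flows needed for Theorem \ref{main} are provided by the following
statement.

\begin{proposition}\label{drift}
Let $d\ge3$, and let $z$ be the last coordinate on $\T^d$. There is a
minimal $C^\infty$ vector field $Z$ on $\T^d$ having invariant
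probabilities $\mu_+$ and $\mu_-$ such that
$$\int dz(Z)\,d\mu_+\ge1,\qquad \int dz(Z)\,d\mu_-\le-1 .$$
\end{proposition}

In substance this is due to Avila, who constructed a minimal
diffeomorphism of $\T^2$ whose rotation set is a nontrivial segment
(see \cite{KPS} and \cite{A-L}). As far as we know his construction has
not appeared in print, so we include a proof. It follows the
approximation method of Anosov and Katok, in the Baire category form of
Fathi and Herman \cite{F-H}.

We work first on $\T^3$, with coordinates $(t,x,z)$. Let ${\mathcal V}$
be the set of smooth vector fields $Z$ with $dt(Z)\equiv1$. It is
completely metrizable for the $C^\infty$ topology. The {\it drift} of
an orbit of $Z\in{\mathcal V}$ is the forward time average of $dz(Z)$
along it, when this average exists.

Let us call $Z\in{\mathcal V}$ {\it integrable} if there is a
diffeomorphism $(u,v,c):\T^3\to\T^3$ such that, in these new
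coordinates, $Z$ is the product of a positive function and a vector
field
$$W=a(c)\,\partial_u+b(c)\,\partial_v .$$
Necessarily $Z=W/dt(W)$. We set $V(c)=(a(c),b(c))\in\R^2$. The closed
forms $dt$ and $dz$ are cohomologous to forms with constant
coefficients,
$$\tau(du,dv)+\tau_0\,dc\qquad{\rm and}\qquad
\zeta(du,dv)+\zeta_0\,dc ,$$
where $\tau$ and $\zeta$ are linear forms on $\R^2$. Exact forms have
bounded integrals along arcs. Since $dt(W)>0$, it follows that
$\tau(V(c))>0$. It also follows that every orbit on the torus of
parameter $c$ has drift $\rho(V(c))$, where
$$\rho=\zeta/\tau\qquad{\rm on\ the\ half\mbox{-}plane}\ \{\tau>0\}.$$

Let ${\mathcal C}\subset{\mathcal V}$ be the set of integrable fields
for which the coordinates and $W$ can be chosen so that:
\begin{enumerate}
\item[($+$)] $V$ is constant on some nonempty open interval
$J\subset\T$, and the corresponding drift is $>1$;
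\item[($-$)] for some $c_-\in\T$ the drift is $<-1$.
\end{enumerate}
This set is not empty: it contains $\partial_t+r(x)\partial_z$, where
$r$ is any smooth function equal to $2$ on an interval and to $-2$ at
some point.

\begin{lemma}\label{approx}
Let $O\subset\T^3$ be a nonempty open set. Every $Z\in{\mathcal C}$ is
a limit of elements of ${\mathcal C}$ all of whose orbits meet $O$.
\end{lemma}

\begin{proof}
We keep the notation above. Choose $c_0$ such that the torus
$\{c=c_0\}$ meets $O$, and shrink $J$ so that $c_0\not\in\overline J$.
Adding a small constant vector to $V$, we make its value $V_J$ on $J$
proportional to an integer vector. A further small change of $V$,
supported near $c_0$, gives $V(c_0)$ an irrational slope. These changes
move $Z=W/dt(W)$ as little as we wish, and they preserve ($+$) and
($-$). So it is enough to treat the new field.

Change $(u,v)$ by an element of ${\rm GL}(2,\Z)$, translate $c$, and
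multiply $W$ by a positive constant, in order to have
$$J=(0,c_1)\quad{\rm with}\ 0<c_1<1,\qquad V_J=(0,1).$$
We fix three smooth functions on $\T$:
\begin{enumerate}
\item[-] $f_0>0$, of integral $1$, and so concentrated near $c_-$ that
the vector $E=(E_1,E_2)=\int_0^1f_0V\,dc$ satisfies $\rho(E)<-1$;
\item[-] $f_1\ge0$, of integral $1$, and supported in $J$;
\item[-] $\theta\ge0$, vanishing at some point, and equal on some open
interval to a constant $K$ so large that $\rho(E+KV_J)>1$.
\end{enumerate}
The last choice is possible because $\rho(V_J)>1$. Now put
$$f(u,c)=f_0(c)+\theta(u)f_1(c),\qquad
W_\varepsilon=W+\frac{\varepsilon}{f}\,\partial_c,\qquad
Z_\varepsilon=\frac{W_\varepsilon}{dt(W_\varepsilon)} ,$$
where $\varepsilon>0$ tends to zero through values for which
$E_1/\varepsilon\in\Z$. Then $Z_\varepsilon\to Z$ in ${\mathcal V}$.

We first check that $Z_\varepsilon$ is integrable. Since $af_1=0$ and
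$bf_1=f_1$, we have
\begin{equation}\label{slow}
\frac f\varepsilon\,W_\varepsilon=\partial_c
+\frac{af_0}{\varepsilon}\,\partial_u
+\frac{bf_0+\theta(u)f_1}{\varepsilon}\,\partial_v .
\end{equation}
Because $E_1/\varepsilon$ is an integer, the formula
$$u'=u-\frac1\varepsilon\int_0^ca(s)f_0(s)\,ds$$
defines a smooth map $\T^3\to\T$, which is a first integral of
$W_\varepsilon$. We have $u'=u$ when $c\in J$, and so
$\theta(u)f_1=\theta(u')f_1$ everywhere. In the coordinates $(u',v,c)$
the field \eqref{slow} is therefore
$\partial_c+\gamma(u',c)\partial_v$, where
$$\gamma(u',c)=\frac{b(c)f_0(c)+\theta(u')f_1(c)}{\varepsilon}.$$
The mean of $\gamma$ with respect to $c$ is
$\sigma(u')=(E_2+\theta(u'))/\varepsilon$. Set
$$v'=v-\int_0^c\big(\gamma(u',s)-\sigma(u')\big)\,ds .$$
Then $(v',c,u')$ is a diffeomorphism of $\T^3$, and in these
coordinates \eqref{slow} becomes
$$\sigma(u')\,\partial_{v'}+\partial_c .$$
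Thus $Z_\varepsilon$ is integrable, the invariant tori being now the
levels of $u'$. The new direction vector $(\sigma(u'),1)$ is constant
on the interval where $\theta=K$.

Next we compute the drift. By \eqref{slow}, each time that $c$
increases by $1$ along an orbit, the old coordinates $(u,v)$, lifted to
$\R^2$, increase by $(E+\theta(u')V_J)/\varepsilon$. So the drift on
the torus of parameter $u'$ is
$$\frac{\zeta(E+\theta(u')V_J)+\varepsilon\zeta_0}
{\tau(E+\theta(u')V_J)+\varepsilon\tau_0}.$$
For small $\varepsilon$, it is $>1$ where $\theta=K$ and $<-1$ where
$\theta=0$. Hence $Z_\varepsilon\in{\mathcal C}$.

Finally, $W$ is minimal on the torus $\{c=c_0\}$, so all the orbits of
$W$ starting there meet $O$. This torus is compact and $O$ is open.
Consequently, for small $\varepsilon$, all the orbits of
$W_\varepsilon$ starting on it meet $O$ as well. But every orbit of
$W_\varepsilon$ crosses this torus, because $dc(W_\varepsilon)>0$.
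\end{proof}

\begin{proof}[Proof of Proposition \ref{drift}]
Let $\overline{\mathcal C}$ be the closure of ${\mathcal C}$ in
${\mathcal V}$. Given a nonempty open set $O$, the fields all of whose
orbits meet $O$ form an open subset of $\overline{\mathcal C}$, by
compactness of $\T^3$. This subset is dense by Lemma \ref{approx}. When
$O$ runs over a countable basis, Baire's theorem yields a minimal field
$Z\in\overline{\mathcal C}$.

Write $Z=\lim Z_n$ with $Z_n\in{\mathcal C}$. Let $\mu_n$ be an
invariant probability of $Z_n$, supported on a torus where the drift is
$>1$. By Birkhoff's theorem $\int dz(Z_n)\,d\mu_n>1$. Any weak limit
$\mu_+$ of these measures is invariant under $Z$, and satisfies
$\int dz(Z)\,d\mu_+\ge1$. We obtain $\mu_-$ in the same way.

This settles the case $d=3$. For larger $d$, we add circle factors one
at a time, with constant speeds given by Lemma \ref{skew}, and we
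multiply $\mu_\pm$ by the Lebesgue measure of these factors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ be the vector field of Proposition \ref{drift} on
$B=\T^{m-2}$, and write the points of $B$ as $(b',z)$ with
$b'\in\T^{m-3}$. The matrix
$$A=\begin{pmatrix}2&1\\1&1\end{pmatrix}$$
has an eigenvalue $\lambda>1$, with an eigenvector $e$ of irrational
slope. We regard $e$ as a constant, minimal, vector field on $\T^2$.
Let $M$ be the quotient of $\T^{m-3}\times\R\times\T^2$ by the group
generated by
$$(b',z,w)\longmapsto(b',z-1,Aw).$$
It is a closed $m$-dimensional manifold, and a $\T^2$-bundle over $B$.

On $\T^{m-3}\times\R\times\T^2$, let $X$ be the lift of $Z$ with no
component along $\T^2$, and let $Y=\lambda^{-z}e$. Both fields are
invariant under the above map, so they descend to $M$. Moreover,
$$[X,Y]=-(\log\lambda)\,dz(Z)\,Y .$$
Conditions (i), (ii), (iii) thus hold with $h=(\log\lambda)\,dz(Z)$.
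This function has integrals of opposite signs against $\mu_+$ and
$\mu_-$, so Proposition \ref{criterion} applies.
\end{proof}

Corollary \ref{dimension} follows from Theorem \ref{main} and
Proposition \ref{three}.

\begin{remark}\label{four} {\rm
For $m=4$ the base of the above bundle would be $\T^2$. A minimal flow
on $\T^2$ has the same orbits as a linear flow of irrational slope, up
to a homeomorphism. So $|S_b(t)|$ grows linearly for every $b$, with
opposite signs of $S_b(t)$ at the two ends, and all the leaves are
hyperbolic. A four-dimensional example, if there is one, requires a
different construction.}
\end{remark}

\section{The analytic case, and the volume of the parabolic leaves}

Three-dimensional fibers leave us free to choose the function $h$.
Write $N=\Gamma\backslash{\rm PSL}(2,\R)$, and let $H$ and $Y$ be the
real analytic vector fields on $N$ induced by the left invariant fields
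$$H=\begin{pmatrix}-1/2&0\\0&1/2\end{pmatrix},\qquad
Y=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$
Then $[H,Y]=-Y$. The field $Y$ generates the horocycle flow, which is
minimal by Hedlund's theorem \cite{Hed}. Hence, for any minimal vector
field $Z$ on $B$ and any function $h$ on $B$, the fields
\begin{equation}\label{product}
X=Z+h\,H\qquad{\rm and}\qquad Y
\end{equation}
on $M=B\times N$ satisfy (i), (ii) and (iii).

It is enough to prove Theorem \ref{volume} for $m=6$, that is, with
$B=\T^3$. Indeed, Lemma \ref{skew} allows us to add circle factors to
$B$, with constant speeds. If $h$ does not depend on the new
coordinates, the hypothesis of Proposition \ref{criterion} is
preserved, and $P$ is replaced by its product with a torus.

Choose an irrational $\alpha\in(0,1)$ and integers $0\le p_n\le q_n$,
for $n\ge1$, such that the $q_n$ increase strictly and
$$q_n\ge2^n,\qquad |\omega_n|\le e^{-q_n},\quad{\rm where}\quad
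\omega_n=q_n\alpha-p_n .$$
Such numbers $\alpha$ form a residual set. On $\T^2$, with coordinates
$x=(x_1,x_2)$, we consider the linear flow $x\mapsto x+t\xi$, where
$\xi=(1,\alpha)$. The maps
$$\ell_n:\T^2\longrightarrow\T,\qquad \ell_n(x)=q_nx_2-p_nx_1$$
send Lebesgue measure to Lebesgue measure, and satisfy
$\ell_n(x+t\xi)=\ell_n(x)+t\omega_n$. Following \cite{Fur}, we set
$$G=\sum_{n\ge1}\varphi_n\circ\ell_n,\qquad
g=\sum_{n\ge1}\omega_n\,\varphi_n'\circ\ell_n .$$
The functions $\varphi_n:\T\to\R$ are chosen in two ways, corresponding
to the two parts of the theorem:
\begin{enumerate}
\item[(a)] $\varphi_n(s)=\frac1{10n}\cos2\pi s$;
\item[(b)] $\varphi_n(s)=n\,\varphi(2^{n+2}s)$ for $0\le s<1$, where
$\varphi:\R\to[0,1]$ is a fixed smooth function, supported in $(0,1)$
and equal to $1$ on some interval.
\end{enumerate}

\begin{lemma}\label{series}
In both cases the series $G$ converges in measure, to a function which
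is not essentially bounded. Moreover:
\begin{enumerate}
\item[-] in case {\rm (a)}, $g$ is real analytic and
$\int_{\T^2}e^{2\pi iG}dx\not=0$;
\item[-] in case {\rm (b)}, $g$ is $C^\infty$ and $G$ vanishes on a set
of measure at least $3/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a) the terms of $G$ are orthogonal, and the series converges
in $L^2$, with $\Vert G\Vert_2^2=\pi^2/1200$. Hence
$$\Big|\int e^{2\pi iG}dx-1\Big|\le2\pi\Vert G\Vert_2<1 .$$
The Fourier coefficients of $G$ are nonnegative and not summable. So
its Fej\'er means at the origin tend to infinity, and $G$ cannot be
essentially bounded. The Fourier coefficients of $g$ decay
exponentially, so $g$ is real analytic.

In case (b) the $n$-th term of $G$ is nonnegative, it is supported on a
set of measure at most $2^{-n-2}$, and it equals $n$ on a set of
positive measure. The assertions on $G$ follow, the convergence being
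given by the Borel--Cantelli lemma. The $C^r$ norm of the $n$-th term
of $g$ is at most
$$C_r\,n\,2^{(n+2)(r+1)}\,q_n^r\,e^{-q_n},$$
which is summable because $q_n\ge2^n$.
\end{proof}

Passing to the limit in the partial sums we obtain, for every $t$,
\begin{equation}\label{coboundary}
G(x+t\xi)-G(x)=\int_0^tg(x+s\xi)\,ds\qquad{\rm for\ almost\ every}\ x .
\end{equation}
On $B=\T^2\times\T$, with coordinates $(x,w)$, we take
$$Z=\partial_{x_1}+\alpha\,\partial_{x_2}+g(x)\,\partial_w .$$
For $c\in\T$, let $\mu_c$ be the image of the Lebesgue measure of
$\T^2$ under the map $x\mapsto(x,G(x)+c)$.

\begin{lemma}\label{furstenberg}
The field $Z$ is minimal. Each $\mu_c$ is an ergodic invariant
probability of $Z$, and $\int_\T\mu_c\,dc$ is the Lebesgue measure of
$B$.
\end{lemma}

\begin{proof}
By \eqref{coboundary}, $\mu_c$ is invariant, and the projection to
$\T^2$ is a measurable isomorphism with the linear flow, which is
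ergodic. The last assertion is Fubini's theorem.

Suppose that $Z$ is not minimal, and let $k$ and $F:\T^2\to\T$ be given
by Lemma \ref{skew}. Write $F(x)=\langle j,x\rangle+F_0(x)$ mod $1$,
with $j\in\Z^2$ and $F_0:\T^2\to\R$ continuous. The difference
$$t\langle j,\xi\rangle+F_0(x+t\xi)-F_0(x)-k\int_0^tg(x+s\xi)\,ds$$
is an integer, depends continuously on $t$, and vanishes for $t=0$. So
it vanishes identically. Since $g$ has mean zero, integration in $x$
gives $\langle j,\xi\rangle=0$. By \eqref{coboundary}, the function
$F_0-kG$ is then invariant under the linear flow, hence almost
everywhere constant. This makes $G$ essentially bounded, against Lemma
\ref{series}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
We use the foliation spanned by \eqref{product}, with a function
$h=h(w)$. Set
$$\overline h(c)=\int h\,d\mu_c=\int_{\T^2}h(G(x)+c)\,dx .$$
If $\overline h$ takes both signs, then the three properties of Theorem
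\ref{main} hold, by Proposition \ref{criterion}. The parabolic leaves
fill the set $P\times N$. By Lemmas \ref{ergodic} and
\ref{furstenberg}, its measure is
$$\int_\T\mu_c(P)\,dc={\rm Leb}\,\{c\in\T:\overline h(c)=0\}.$$

In case (a) we take $h(w)=\cos2\pi w$, so that the foliation is real
analytic. Then
$$\overline h(c)={\rm Re}\Big(e^{2\pi ic}\int e^{2\pi iG}dx\Big),$$
and the integral is not zero. Thus $\overline h$ takes both signs and
has only two zeroes. This proves the first part of the theorem.

In case (b), Lemma \ref{series} shows that the distribution of $G$ mod
$1$ can be written as $\frac34\delta_0+\frac14\nu$, where $\nu$ is a
probability on $\T$. Therefore
$$\overline h=\frac34\Big(h+\frac13Rh\Big),\qquad
(Rh)(c)=\int_\T h(c+s)\,d\nu(s).$$
The operator $R$ has norm at most $1$ on $C^r(\T)$, for every $r$.
Hence, given any smooth function $\chi$ on $\T$, the series
$$h=\frac43\sum_{n\ge0}\Big(-\frac13R\Big)^n\chi$$
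defines a smooth function with $\overline h=\chi$. It remains to choose
a function $\chi$ which takes both signs and whose zero set has measure
$v$. This is possible for every $v\in[0,1)$.
\end{proof}

\end{document}
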